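\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usepackage[colorlinks, linkcolor={red!60!black}, citecolor={green!50!black}]{hyperref}

\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hnp}{\mathcal{H}^3(n,p)}
\newcommand{\Hnq}{\mathcal{H}^3(n,q)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\setlist{itemsep=0.1em, topsep=0.2em, parsep=0.1em}

\title{A short proof of transference for loose Hamilton cycles\\
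in random $3$-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Petrova and Truji\'c proved that the minimum degree and minimum codegree
  conditions for a loose Hamilton cycle in a $3$-uniform hypergraph remain
  sufficient relative to a sparse random hypergraph. We give a short proof of
  their theorem, with a slightly weaker assumption on the density in the degree
  case. It needs neither a regularity lemma nor the K{\L}R conjecture, and it
  does not assume the corresponding dense results. Both degree conditions are
  reduced to a single expansion property, and all absorbers are assembled from
  paths and loose cycles of length four. Apart from standard concentration
  inequalities, we use only the minimax theorem and Kahn's fractional form of
  the R\"odl nibble.
\end{abstract}

\section{Introduction}

By Dirac's theorem~\cite{Dirac}, minimum degree $n/2$ forces a Hamilton cycle in
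a graph on $n \ge 3$ vertices. Sudakov and Vu~\cite{SV} proposed to study such
statements relative to a random host graph, under the name of \emph{local
resilience}. Lee and Sudakov~\cite{LS} then showed that for $p \gg \log n/n$,
with high probability\footnote{That is, with probability tending to $1$ as $n \to
\infty$; we abbreviate this to w.h.p.} all spanning subgraphs of $G(n,p)$ of
minimum degree at least $(1/2+o(1))np$ are Hamiltonian.

We consider the same question for $3$-uniform hypergraphs, or \emph{$3$-graphs}.
A \emph{loose cycle} is given by a cyclic sequence of distinct vertices $v_1,
\dotsc, v_{2\ell}$ in which all the triples $v_{2i-1}v_{2i}v_{2i+1}$ are edges.
It is a \emph{Hamilton} cycle if it contains every vertex. For $d \in \{1,2\}$,
let $\delta_d(G)$ be the least number of edges of $G$ containing a set of $d$
vertices, and put
\[
  \delta_1 := 7/16 \qquad \text{and} \qquad \delta_2 := 1/4.
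\]
Bu\ss, H\`an, and Schacht~\cite{BHS} (for $d = 1$) and K\"uhn and
Osthus~\cite{KO} (for $d = 2$) proved that $\delta_d(G) \ge
(\delta_d+o(1))\binom{n-d}{3-d}$ forces a loose Hamilton cycle when the number
$n$ of vertices is even, and that both constants are best possible. Petrova and
Truji\'c~\cite{PT} transferred these results to the random $3$-graph $\Hnp$,
which contains each triple independently with probability $p$. Our purpose is to
give a simple proof of their theorem, in the following form.

\begin{theorem}\label{thm:main}
  For $d \in \{1,2\}$ and $\gamma > 0$ there is a $C > 0$ with the following
  property. Let $n$ be even and
  \begin{equation}\label{eq:p}
    p \ge n^{-3/2}\sqrt{\log n} \quad \text{if } d = 1, \qquad\qquad
    p \ge C\log n/n \quad \text{if } d = 2.
  \end{equation}
  Then w.h.p.\ every spanning subgraph $G$ of $\Hnp$ with $\delta_d(G) \ge
  (\delta_d+\gamma)p\binom{n-d}{3-d}$ has a loose Hamilton cycle.
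\end{theorem}

The assumption in~\cite{PT} is $p \ge C\log n \cdot \max\{n^{-3/2}, n^{-3+d}\}$,
so Theorem~\ref{thm:main} contains their result and gains a factor of
$\sqrt{\log n}$ when $d = 1$. The exponent $3/2$ is not expected to be optimal,
and we do not improve it. For $d = 2$ the order of $p$ is best possible.

The proof in~\cite{PT} combines the two dense theorems with sparse hypergraph
regularity, a hypergraph version of the K{\L}R conjecture, the contraction
technique of Ferber and Kwan~\cite{FK}, Haxell's matching theorem, and
Montgomery's robustly matchable bipartite graphs~\cite{Mont}. It also requires
separate absorbers and connecting arguments for the two values of $d$. Alvarado,
Kohayakawa, Lang, Mota, and Stagni~\cite{AKLMS} later obtained a transference
theorem for all uniformities, which for $3$-graphs needs $p \ge n^{-1+\gamma}$.
Their proof also goes through sparse regularity and a K{\L}R-type embedding
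lemma. We use none of these tools. In particular, the case $p = 1$ of our
argument reproves the two dense theorems.

Like the earlier proofs, ours follows the absorbing method of R\"odl,
Ruci\'nski, and Szemer\'edi~\cite{RRS}. We first pass to a random subgraph of
density about $n^{-3/2}$, in which all codegrees are bounded and both degree
conditions yield the same expansion property (Section~\ref{sec:prelim}). From
then on $d$ plays no role. Expansion gives a cover by few paths
(Section~\ref{sec:cover}) and short connections (Section~\ref{sec:connect}). The
main saving is in the absorbers (Section~\ref{sec:absorb}). A loose cycle of
length four allows a path to trade one vertex for another, and such cycles are
abundant by the Cauchy--Schwarz inequality as soon as paths of length two
outnumber pairs of vertices. Once most vertices can be traded for one another,
\emph{any} two internally disjoint paths with common endpoints whose lengths
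differ by one can be turned into an absorber. The pieces are combined in
Section~\ref{sec:main}.

Several of the ideas have antecedents. Absorbing two vertices at a time, and
stringing such absorbers together along a bounded degree template, is the scheme
of~\cite{PT}, which builds on~\cite{BHS, Mont}; our template is just a chain of
triangles. The absorbers of~\cite{PT} already trade vertices by means of loose
triangles, and absorbers with an exchanging part appear in~\cite{RRRSS}.
Composing exchanges is the reachability argument of Lo and
Markstr\"om~\cite{LM}. Linear programming duality followed by the nibble is a
well-known route to almost perfect matchings~\cite{AFHRRS}; for related uses of
fractional matchings see~\cite{CL, MZ}, and for random walks guided by them
see~\cite{CK}. Finally, the priority rule in Lemma~\ref{lem:many} is borrowed from
the proof of the blow-up lemma~\cite{KSS}.

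\section{Preliminaries}\label{sec:prelim}

All $3$-graphs, except for an auxiliary one in Section~\ref{sec:cover}, have the
same vertex set $V$ of size $n$. For $X, Y, Z \subseteq V$, not necessarily
disjoint, $e(X,Y,Z)$ is the number of $(x,y,z) \in X \times Y \times Z$ such that
$xyz$ is an edge. We write $\deg(v,W)$ for the number of edges $vab$ with $a, b
\in W$, so that $e(v,W,W) = 2\deg(v,W)$. A subscript indicates the $3$-graph when
necessary.

A \emph{walk} of length $\ell$ is a sequence $v_0, \dotsc, v_{2\ell}$ of vertices
such that $v_{2i-2}v_{2i-1}v_{2i}$ is an edge for every $i \in [\ell] := \{1,
\dotsc, \ell\}$. If the vertices are distinct, it is a \emph{path}, or a
\emph{$v_0v_{2\ell}$-path}. Its \emph{endpoints} are $v_0$ and $v_{2\ell}$, and
its other vertices are \emph{inner}. A single vertex is a path of length zero.

Logarithms are natural. We always assume that $n$ is large in terms of the
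constants in the statement at hand, and the asymptotic notation may depend on
these constants. Throughout,
\[
  q := n^{-3/2}\sqrt{\log n}, \qquad D := qn^2 = \sqrt{n\log n}, \qquad
  K := 22^3.
\]

\subsection{Standard tools}

We use two concentration inequalities (see~\cite[Chapter~2]{JLR}). By Chernoff's
inequality, if $\xi$ is a sum of independent random variables with values in
$[0,6]$, $\mathbb E\xi \le \mu$, and $0 < \eps < 1$, then $\Pr[|\xi - \mathbb
E\xi| \ge \eps\mu] \le 2e^{-\eps^2\mu/18}$. By the bounded differences
inequality, if $\xi$ is a function of $m$ independent random variables, each of
which affects it by at most $c$, then $\Pr[|\xi - \mathbb E\xi| \ge t] \le
2e^{-t^2/(2mc^2)}$.

We also use von Neumann's minimax theorem: if $A$ and $B$ are non-empty compact
convex sets in Euclidean spaces and $f \colon A \times B \to \mathbb R$ is affine
in each argument, then $\min_{a}\max_{b} f(a,b) = \max_{b}\min_{a} f(a,b)$.

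Lastly, we need Kahn's version of the Frankl--R\"odl--Pippenger theorem. A
\emph{fractional matching} of a hypergraph assigns non-negative weights to the
edges so that the edges at each vertex have total weight at most $1$.

\begin{theorem}[{Kahn~\cite[Theorem~1.2]{Kahn}}]\label{thm:kahn}
  For all $k \in \mathbb N$ and $\eps > 0$ there is a $\tau > 0$ such that the
  following holds. Suppose a $k$-uniform hypergraph has a fractional matching of
  total weight $T$ in which the edges containing any two given vertices have
  total weight less than $\tau$. Then it has a matching with at least
  $(1-\eps)T$ edges.
\end{theorem}

\subsection{Distribution of edges}

For distinct vertices $x$ and $y$, an \emph{$xy$-square} is a tuple
$(a,b,c,a',b',c')$ of distinct vertices, other than $x$ and $y$, such that
\[
  axa', \qquad byb', \qquad abc, \qquad a'b'c'
\]
are edges. These form a loose cycle of length four (see
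Figure~\ref{fig:square} in Section~\ref{sec:absorb}). We call the last two the
\emph{side edges}.

\begin{definition}
  A $3$-graph is \emph{thin} if
  \begin{enumerate}[label=(A\arabic*), leftmargin=3.5em]
    \item\label{A1} every vertex lies in at most $D$ edges and every pair of
      vertices in at most $4$ edges;
    \item\label{A2} for all distinct $x, y$ there are at most $10^5\log n$
      $xy$-paths of length two and at most $10^5\log^2 n$ $xy$-squares.
  \end{enumerate}
\end{definition}

Subgraphs of thin $3$-graphs are thin. We often use the following consequence
of~\ref{A1} without mention: deleting $k$ vertices other than $v$ destroys at
most $4k$ edges at $v$.

\begin{lemma}\label{lem:random}
  W.h.p.\ $\Hnq$ is thin and, for all $X, Y, Z \subseteq V$ with $|X| \ge \sqrt
  n$, satisfies
  \begin{equation}\label{eq:upper}
    e(X,Y,Z) \le q|X||Y||Z| + o(D|X|).
  \end{equation}
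\end{lemma}

\begin{proof}
  As $D|X| \ge n\sqrt{\log n}$, inequality~\eqref{eq:upper} follows from
  Chernoff's inequality with $\mu = D|X|$ and $\eps = (\log n)^{-1/5}$, and a
  union bound over the at most $8^n$ choices of sets. The expected degrees are
  about $D/2$, and the expected number of pairs lying in five edges is at most
  $n^7q^5 = o(1)$. So~\ref{A1} holds w.h.p.

  For~\ref{A2} we use the disjointness argument of Erd\H os and
  Tetali~\cite{ET}. Consider at most $\mu/q^2$ configurations, each consisting of
  two triples, where $\mu \ge \log n$. The probability that $k = \lceil 10\mu
  \rceil$ of them, no two sharing a triple, are all present in $\Hnq$ is at most
  $\mu^k/k! \le (e/10)^k \le n^{-10}$. If this does not happen, then a maximal
  such family provides at most $20\mu$ edges, one of which belongs to each
  configuration that is present.

  Fix $x$ and $y$. There are at most $n^3$ potential $xy$-paths of length two,
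  so for these we take $\mu = \log n$. Under~\ref{A1}, an edge lies in at most
  $8$ of the paths that are present. For squares, first expose the edges meeting
  $\{x,y\}$. If $x$ and $y$ have degree at most $D$, this leaves at most
  $(2D)^2n^2$ potential $xy$-squares, each of which needs its two side edges, so
  we take $\mu = 4\log^2 n$. Under~\ref{A1}, an edge is a side edge of at most
  $12 \cdot 4^3$ $xy$-squares. A union bound over $x$ and $y$ gives~\ref{A2}.
\end{proof}

\subsection{Expansion}

The next definition describes everything we retain from the degree conditions.
Informally, it says that the link of a vertex robustly has a matching with more
than $|W|/4$ edges inside $W$.

\begin{definition}
  Let $0 < \eta \le 1/10$. A set $W \subseteq V$ is \emph{$\eta$-rich} if $|W|
  \ge \eta n$ and
  \[
    e(X,Y,Z) \ge \eta D|X|
  \]
  whenever $X \subseteq V$ and $Y \subseteq Z \subseteq W$ satisfy $|X| \ge
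  \sqrt n$ and $|Y| + |Z| \ge (3/2-\eta)|W|$. It is an \emph{$\eta$-reservoir}
  if, in addition, $\deg(v,W) \ge \eta D$ for every $v \in V$.
\end{definition}

Both properties become weaker as $\eta$ decreases.

\begin{lemma}\label{lem:rich}
  Let $W$ be $\eta$-rich.
  \begin{enumerate}[label=(\roman*)]
    \item\label{rich-delete} Every $W' \subseteq W$ with $|W \setminus W'| \le
      \eta^2n/4$ is $\eta/2$-rich.
    \item\label{rich-degree} Fewer than $\sqrt n$ vertices $v \in V$ have
      $\deg(v,W) < \eta D/2$.
    \item\label{rich-common} If $X, Y \subseteq V$ have size at least $\sqrt n$,
      then at least $\eta^2n$ vertices $v \in W$ satisfy both $e(X,v,W) \ge \eta
      D|X|/n$ and $e(Y,v,W) \ge \eta D|Y|/n$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  In~\ref{rich-delete} we have $|W'| \ge (1-\eta/4)|W|$, and hence
  $(3/2-\eta/2)|W'| \ge (3/2-\eta)|W|$. For~\ref{rich-degree}, apply the
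  definition with $Y = Z = W$ and with $X$ the set of these vertices.
  For~\ref{rich-common}, the set $B$ of vertices of $W$ violating the first
  inequality has $e(X,B,W) < \eta D|X|$, so $|B| < (1/2-\eta)|W|$. The same bound
  holds for the second inequality, which leaves at least $2\eta|W|$ vertices.
\end{proof}

\subsection{Degree inheritance}

The following lemma is the only place where $p$ and $d$ enter the proof.

\begin{lemma}\label{lem:inherit}
  For $d \in \{1,2\}$, $\gamma \in (0,1)$, and $\alpha \in (0,1/3)$ there is a $C
  > 0$ such that, if $p$ satisfies~\eqref{eq:p}, then w.h.p.\ $\Hnp$ has the
  following property. Every spanning subgraph $G_0$ with $\delta_d(G_0) \ge
  (\delta_d+\gamma)p\binom{n-d}{3-d}$ has a thin spanning subgraph $G$ and
  disjoint vertex sets $R, W_1, W_2$, with $|R| \le 2\alpha n$ and $|W_1|, |W_2|
  \le 0.35n$, such that in $G$
  \begin{itemize}
    \item $V$, $W_1$, and $W_2$ are $(\gamma/90)$-reservoirs, and
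    \item $R$ is a $(\gamma\alpha^2/10)$-reservoir.
  \end{itemize}
\end{lemma}

\begin{proof}
  Let $H \sim \Hnp$, and let $\cB$ be the event that the conclusion fails for
  some $G_0 \subseteq H$. For each outcome $H \in \cB$ fix one such $G_0$. Form
  $\Gamma \sim \Hnq$ by keeping each edge of $H$ independently with probability
  $q/p$, and let $G := G_0 \cap \Gamma$. Independently, place each vertex in $R$,
  $W_1$, $W_2$, or none of them, with probabilities $\alpha$, $1/3$, $1/3$, and
  $1/3-\alpha$. We show that, outside an event of probability $o(1)$, these
  choices satisfy the conclusion for $G_0$ whenever $\cB$ holds. It follows that
  $\Pr[\cB] = o(1)$.

  By Lemma~\ref{lem:random} applied to $\Gamma$, we may assume that $G$ is thin
  and satisfies~\eqref{eq:upper}. Let $W$ be one of $V, W_1, W_2, R$, and let
  $\beta \in \{1, 1/3, \alpha\}$ be the probability that it contains a given
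  vertex. W.h.p.\ $|W| = (\beta+o(1))n$. It suffices to show that $W$ is a
  $(\gamma\beta^2/10)$-reservoir.

  For either value of $d$ we have $\delta_1(G_0) \ge
  (\delta_d+\gamma)p\binom{n-1}{2}$, so by Chernoff's inequality w.h.p.\
  $\delta_1(G) \ge (\delta_d+\gamma-o(1))D/2$. Given a thin $G$, the variable
  $\deg_G(v,W)$ has mean $\beta^2\deg_G(v,V)$ and depends on the placement of at
  most $2D$ vertices, each affecting it by at most $4$. By the bounded
  differences inequality, w.h.p.
  \begin{equation}\label{eq:degree}
    e_G(v,W,W) \ge (\delta_d+\gamma-o(1))q|W|^2 \qquad \text{for all } v \in V.
  \end{equation}
  In particular, $\deg_G(v,W) \ge \beta^2D/10$.

  If $d = 2$ and $C$ is large, then by Chernoff's inequality w.h.p.\ every pair
  of vertices forms an edge of $G_0$ with at least $(1/4+2\gamma/3)\beta pn$
  vertices of $W$. Given such a $W$, Chernoff's inequality for the choice of
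  $\Gamma$ and a union bound over at most $4^n$ pairs of sets show that w.h.p.
  \begin{equation}\label{eq:codegree}
    e_G(X,Y,W) \ge (1/4+\gamma/2)q|X||Y||W| \qquad \text{whenever } |X| \ge
    \sqrt n \text{ and } |Y| \ge |W|/3,
  \end{equation}
  since the expectation of the left-hand side is $\Omega(n\sqrt{\log n})$.

  Now let $|X| \ge \sqrt n$ and $Y \subseteq Z \subseteq W$, where $y := |Y|/|W|$
  and $z := |Z|/|W|$ satisfy $y + z \ge 3/2-\gamma/10$. Note that $y \ge 2/5$ and
  $z \ge 3/4-\gamma/20$. Put $M := q|X||W|^2 = (\beta^2+o(1))D|X|$. It remains to
  check that $e_G(X,Y,Z) \ge \gamma M/6$.

  \medskip\noindent\textbf{Codegree, $d = 2$.} By~\eqref{eq:codegree}
  and~\eqref{eq:upper},
  \[
    e_G(X,Y,Z) = e_G(X,Y,W) - e_G(X,Y,W \setminus Z) \ge
    \big(1/4+\gamma/2-(1-z)\big)yM - o(M) \ge \gamma M/6.
  \]

  \noindent\textbf{Degree, $d = 1$.} The part of $W \times W$ outside $(Y \times
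  Z) \cup (Z \times Y)$ is the disjoint union of $(Z \setminus Y) \times (Z
  \setminus Y)$, $(W \setminus Z) \times W$, and $Z \times (W \setminus Z)$, and
  has size $(1-y(2z-y))|W|^2$. If $y \ge 3/4$, then $y(2z-y) \ge y^2 \ge 9/16$.
  Otherwise $2/5 \le y < 3/4$ and $y(2z-y) \ge 3y(1-y) - \gamma/5 \ge
  9/16-\gamma/5$. So~\eqref{eq:degree}, together with~\eqref{eq:upper} for the
  three products, gives
  \[
    2e_G(X,Y,Z) \ge (7/16+\gamma)M - (7/16+\gamma/5)M - o(M) \ge \gamma M/3.
    \qedhere
  \]
\end{proof}

In the next three sections, $G$ is an arbitrary thin $3$-graph on $V$.

\section{Covering rich sets by loose paths}\label{sec:cover}

\begin{lemma}\label{lem:cover}
  For all $\eta, \rho > 0$, every $\eta$-rich set $W$ can be partitioned into at
  most $\rho n$ paths.
\end{lemma}

We first find a random edge whose repetition visits $W$ almost uniformly. The
resulting random walk defines a fractional packing of paths, which we round with
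Theorem~\ref{thm:kahn}.

\begin{proof}
  We may assume $\rho < 1$. Let $m := |W|$, $\ell := \lceil 2/\rho \rceil$, and
  $\eps := \rho/(16\ell)$. Let $\cM$ be the compact convex set of probability
  distributions $\mu$ on ordered edges $(a,b,c)$ of $G[W]$ such that
  \[
    \mu(a,b,c) = \mu(c,b,a) \le 1/(\eps\eta Dm).
  \]
  For $\mu \in \cM$, let $\pi$ be the distribution of $a$ (and so also of $c$),
  let $\sigma$ be that of $b$, and put $\lambda_\mu := (\pi+\sigma)/2$.

  \begin{claim}\label{cl:lp}
    Some $\mu \in \cM$ satisfies $\sum_{v \in W} \max\{\lambda_\mu(v) - 1/m, 0\}
    \le 2\eps$.
  \end{claim}
  \begin{proof}
    We show that for every $w \in [0,1]^W$ there is a $\mu \in \cM$ with
    \begin{equation}\label{eq:dual}
      \sum_{v \in W} w_v\lambda_\mu(v) \ge \frac1m\sum_{v \in W} w_v - 2\eps.
    \end{equation}
    By the minimax theorem, a single $\mu$ then works for all $w$. The claim
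    follows by taking $w$ to be the indicator of $\{v : \lambda_\mu(v) \le
    1/m\}$.

    Identify $W$ with $[m]$ so that $w_1 \ge \dotsb \ge w_m$, and let $h :=
    \lfloor m/2 \rfloor$ and $t := \lceil \eps m \rceil$. Among the indices $h <
    i \le j \le m$ with $i + j = m + h + 1$, choose a pair maximising $w_i +
    w_j$. Then
    \[
      \sum_{k \le h} w_k \le \eps m + \frac m2 w_t \qquad \text{and} \qquad
      \sum_{k > h} w_k \le \frac{m-h}{2}(w_i+w_j) \le \frac m4(w_i+w_j) +
      \frac12.
    \]
    Hence $w_t/2 + (w_i+w_j)/4$ is at least the right-hand side
    of~\eqref{eq:dual}. As $W$ is $\eta$-rich and $i + j \ge 3m/2$, at least
    $\eps\eta Dm$ triples $(x,y,z) \in [t] \times [i] \times [j]$ form edges.
    Pick one uniformly at random, and output $(y,x,z)$ or $(z,x,y)$ with equal
    probability. This defines a $\mu \in \cM$ for which the left-hand side
    of~\eqref{eq:dual} equals $\mathbb E[w_x/2 + (w_y+w_z)/4] \ge w_t/2 +
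    (w_i+w_j)/4$.
  \end{proof}

  Fix such a $\mu$. Generate a walk $v_0, \dotsc, v_{2\ell}$ by drawing $v_0$
  from $\pi$, and then drawing each $(v_{2i},v_{2i+1},v_{2i+2})$ from $\mu$
  conditioned on its first coordinate. Vertices in even positions have
  distribution $\pi$ and the others have distribution $\sigma$. So the walk
  visits $v$ with probability at most $(2\ell+2)\lambda_\mu(v)$.

  Call a walk \emph{typical} if $\pi(v_{2i}) \ge \eps/m$ for all $0 \le i \le
  \ell$. Our walk is typical with probability at least $1-(\ell+1)\eps$, and any
  given typical walk has probability at most
  \[
    (\eps\eta Dm)^{-\ell}(m/\eps)^{\ell-1} = O\big(1/(nD^{\ell})\big).
  \]
  There are $O(D^{\ell-1})$ walks with prescribed vertices (equal or not) in two
  given positions. Indeed, build the walk outwards from one of the positions.
  By~\ref{A1}, there are $O(1)$ choices for the edge that first reaches the other
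  position, and $O(D)$ choices for every other edge. In particular, only
  $O(nD^{\ell-1})$ walks repeat a vertex, so our walk is a typical \emph{path}
  with probability at least $1-(\ell+2)\eps$.

  Give each typical path a weight equal to $m/(2\ell+2)$ times its probability.
  The paths through any two given vertices then have total weight $O(1/D)$, and
  those through a vertex $v$ have total weight at most $m\lambda_\mu(v)$. Go
  through the vertices one by one, and whenever the latter total exceeds $1$,
  scale down the weights of these paths to make it $1$. By Claim~\ref{cl:lp} this
  costs at most $2\eps m$ altogether. We obtain a fractional matching of weight
  at least $m/(2\ell+2) - 3\eps m$ in the $(2\ell+1)$-uniform hypergraph formed
  by the vertex sets of the paths. Theorem~\ref{thm:kahn} now gives at least
  $m/(2\ell+2) - 4\eps m$ disjoint paths of length $\ell$. Together with the
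  uncovered vertices, they partition $W$ into at most $m/(\ell+1) + 8\ell\eps m
  \le \rho n$ paths.
\end{proof}

\section{Connecting Lemma}\label{sec:connect}

Say that a vertex $v$ is \emph{attached} to $W$ if $\deg(v,W) \ge 20\sqrt n$. By
Lemma~\ref{lem:rich}~\ref{rich-degree}, fewer than $\sqrt n$ vertices fail to be
attached to a given $\eta$-rich set.

\begin{lemma}[Connecting Lemma]\label{lem:connect}
  Let $\eta > 0$ and $\ell \ge 4$ be fixed. Let $W$ be $\eta$-rich, let $x \ne y$
  be attached to $W$, and let $F$ be a set of at most $\log n$ vertices. Then
  there is an $xy$-path of length $\ell$ whose inner vertices lie in $W \setminus
  F$.
\end{lemma}

\begin{proof}
  Greedily build an $xx_0$-path of length $\ell-4$ whose vertices other than $x$
  lie in $W \setminus (F \cup \{y\})$ and are attached to $W$. Next, greedily
  choose $s := \lceil \sqrt n \rceil$ edges at $x_0$ and $s$ edges at $y$ whose
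  $4s$ remaining vertices are distinct, lie in $W \setminus (F \cup \{y\})$, and
  avoid this path. Each choice has to avoid at most $4\sqrt n + O(\log n)$
  vertices, which rules out fewer than $20\sqrt n$ edges, so both steps are
  possible.

  Let $X$ and $Y$ be the sets of the $2s$ vertices chosen for $x_0$ and for $y$.
  Obtain $W'$ from $W$ by deleting $F$ and all the vertices used so far; this set
  is $\eta/2$-rich. By Lemma~\ref{lem:rich}~\ref{rich-common}, some $v \in W'$
  has $e(X,v,W'), e(Y,v,W') \ge (\eta/2)\sqrt{\log n}$. So there are edges $x'av$
  and $vby'$ with $x' \in X$, $y' \in Y$, and distinct $a, b \in W'$. Together
  with the chosen edges through $x'$ and $y'$, they form an $x_0y$-path of length
  four which completes the path.
\end{proof}

We also need to serve linearly many pairs at once. We state this in a form that
applies to both paths and absorbers.

\begin{lemma}\label{lem:many}
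  Let $W$ be an $\eta$-reservoir, let $m \le \eta^2n/(4K)$, and let
  $\{x_i,y_i\}_{i \in [m]}$ be pairs of distinct vertices of $V \setminus W$,
  with no vertex in more than four pairs. For each $i$, let $\cI_i$ be a family
  of sets of size at most $K$ such that every $\eta/2$-rich set $W' \subseteq W$
  with $\deg(x_i,W'), \deg(y_i,W') \ge 24\sqrt n$ contains a member of $\cI_i$.
  Then $W$ contains pairwise disjoint sets $I_i \in \cI_i$, $i \in [m]$.

  In particular, there are $x_iy_i$-paths of length four, $i \in [m]$, whose sets
  of inner vertices are pairwise disjoint subsets of $W$.
\end{lemma}

\begin{proof}
  We serve the pairs one at a time. Let $W'$ be the currently unused part of $W$,
  which is always $\eta/2$-rich by Lemma~\ref{lem:rich}~\ref{rich-delete}. Call a
  vertex $v$ \emph{urgent} if $\deg(v,W') < \eta D/4$. Initially no vertex is
  urgent, an urgent vertex stays urgent, and by
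  Lemma~\ref{lem:rich}~\ref{rich-degree} there are always fewer than $\sqrt n$
  urgent vertices. Whenever some unserved pair contains an urgent vertex, we
  serve such a pair next. There are at most $4\sqrt n$ steps of this kind.

  Let $v$ belong to the pair about to be served. If $v$ is urgent, then all the
  steps since it became urgent were of this kind. So, whether $v$ is urgent or
  not,
  \[
    \deg(v,W') \ge \eta D/4 - 4K(4\sqrt n+1) \ge 24\sqrt n,
  \]
  and the pair can be served. The last assertion follows from
  Lemma~\ref{lem:connect}.
\end{proof}

\section{The absorbing method}\label{sec:absorb}

Our aim is a path that can take in any subset of a given set $R$, subject only to
parity, along with a fixed auxiliary set $S$.

\begin{lemma}[Absorbing Lemma]\label{lem:absorb}
  Let $W_1, W_2, R, S$ be disjoint sets such that $W_1$ and $W_2$ are
  $\eta$-reservoirs, $1 \le |R| \le \eta^2n/(12K^2)$, and $|S| = |R|+1$. Then
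  $G[W_1 \cup W_2]$ contains a path $P_0$ with $|V(P_0) \cup R \cup S| \le
  \eta^2n/4$ and the following property. For every $R' \subseteq R$ such that $|S
  \cup R'|$ is even, there is a path with vertex set $V(P_0) \cup S \cup R'$ and
  the same endpoints as $P_0$.
\end{lemma}

The path is built from pieces of bounded size, each of which has two states.

\begin{definition}\label{def:gadgets}
  Let $\cP = \{P_1, \dotsc, P_k\}$ and $\cQ = \{Q_1, \dotsc, Q_k\}$ each be a
  family of disjoint paths of positive length, such that $P_i$ and $Q_i$ have the
  same endpoints for all $i$. Let $I$ be a set of vertices and let $x, y \notin
  I$ be distinct. The pair $(\cP,\cQ)$ is
  \begin{itemize}
    \item an \emph{$xy$-exchanger} if $V(\cP) = I \cup \{x\}$ and $V(\cQ) = I
      \cup \{y\}$;
    \item an \emph{$xy$-absorber} if $V(\cP) = I \cup \{x,y\}$ and $V(\cQ) = I$.
  \end{itemize}
  In both cases we call $\cP$ and $\cQ$ its \emph{states}, $I$ its
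  \emph{interior}, and $|I|+2$ its \emph{order}.
\end{definition}

\begin{lemma}\label{lem:single}
  If $W$ is $\eta$-rich and $x \ne y$ satisfy $\deg(x,W), \deg(y,W) \ge 24\sqrt
  n$, then there is an $xy$-absorber of order at most $K$ with interior in $W$.
\end{lemma}

We prove this in Section~\ref{sec:single}, after deducing the Absorbing Lemma.

\begin{proof}[Proof of Lemma~\ref{lem:absorb}]
  Write $R = \{u_1, \dotsc, u_r\}$ and $S = \{s_0, \dotsc, s_r\}$, and let $T$ be
  the graph formed by the triangles $s_{i-1}u_is_i$, $i \in [r]$. It has $3r$
  edges and maximum degree at most four. For every $R' \subseteq R$, deleting the
  vertices of $R \setminus R'$ from the sequence $s_0, u_1, s_1, \dotsc, u_r,
  s_r$ leaves a Hamilton path of the graph $T[S \cup R']$. So this graph has a
  perfect matching whenever $|S \cup R'|$ is even.

  By Lemmas~\ref{lem:many} and~\ref{lem:single}, there are $xy$-absorbers of
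  order at most $K$, one for each $xy \in E(T)$, with pairwise disjoint interiors
  in $W_1$. Their states $\cQ$ consist of at most $3rK \le \eta^2n/(4K)$ disjoint
  paths in total. By Lemma~\ref{lem:many} we can join these into a single path
  $P_0$, using paths of length four through $W_2$. Then $|V(P_0) \cup R \cup S|
  \le 25rK \le \eta^2n/4$. Given $R'$, take a perfect matching of $T[S \cup R']$,
  and in the absorber of each of its edges replace every $Q_i$ by the
  corresponding $P_i$. This turns $P_0$ into the required path.
\end{proof}

\subsection{Finding an $xy$-absorber}\label{sec:single}

Every $xy$-square $(a,b,c,a',b',c')$ is the interior of an $xy$-exchanger of
order $8$, whose states are the two $cc'$-paths
\[
  c,\ b,\ a,\ x,\ a',\ b',\ c' \qquad \text{and} \qquad
  c,\ a,\ b,\ y,\ b',\ a',\ c'.
\]

\begin{figure}[htbp]
  \centering
  \begin{tikzpicture}[scale=0.9]
    \foreach \sh/\hh in {0/2, 5/0} {
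      \begin{scope}[xshift=\sh cm]
        \draw[black!35] (0,0) rectangle (2,2);
        \draw[line width=2pt, blue!70!black]
          (0,0) -- (0,2) (2,0) -- (2,2) (0,\hh) -- (2,\hh);
        \foreach \px/\py in {0/0, 0/1, 0/2, 1/0, 1/2, 2/0, 2/1, 2/2}
          \fill (\px,\py) circle (2.8pt);
        \node[above left] at (0,2) {$a$};
        \node[above=2pt] at (1,2) {$x$};
        \node[above right] at (2,2) {$a'$};
        \node[left=2pt] at (0,1) {$c$};
        \node[right=2pt] at (2,1) {$c'$};
        \node[below left] at (0,0) {$b$};
        \node[below=2pt] at (1,0) {$y$};
        \node[below right] at (2,0) {$b'$};
      \end{scope}
    }
  \end{tikzpicture}
  \caption{An $xy$-square and its two states. Each side represents an edge.}
  \label{fig:square}
\end{figure}

Fix an $\eta$-rich set $W$. Call distinct vertices $x$ and $y$ \emph{$k$-linked}
if, for every set $F$ of at most $K-k$ vertices, there is an $xy$-exchanger of
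order at most $k$ with interior in $W \setminus F$. A set is $k$-linked if all
its pairs are. We show that many pairs are linked, then that almost all of $W$ is
linked, and finally that linked sets yield absorbers.

\begin{claim}\label{cl:dense}
  For every $\eps > 0$ there is a $\zeta > 0$ such that, for all $X, Y \subseteq
  W$ of size at least $\eps n$, at least $\zeta n^2$ pairs $(x,y) \in X \times Y$
  are $8$-linked.
\end{claim}

\begin{proof}
  Let $N$ be the number of paths $u,x,v,y,w$ in $G[W]$ with $x \in X$ and $y \in
  Y$. By Lemma~\ref{lem:rich}~\ref{rich-common} and~\ref{A1},
  \[
    N \ge \eta^2n \cdot \eps\eta D \cdot (\eps\eta D - O(1)) = \Omega(n^2\log n).
  \]
  By the Cauchy--Schwarz inequality, there are at least $N^2/n^2 = \Omega(N\log
  n)$ ordered pairs of such paths, $u,x,v,y,w$ and $u,x',v',y',w$, with the same
  first and the same last vertex. By~\ref{A1}, the two paths share an inner
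  vertex in only $O(N)$ of these pairs. Each remaining pair determines, and is
  determined by, the vertices $x \in X$ and $y' \in Y$ and the $xy'$-square
  $(u,v',x',v,w,y)$. So the number of $xy$-squares in $G[W]$, summed over $(x,y)
  \in X \times Y$, is $\Omega(n^2\log^2 n)$.

  Any given vertex $z$ lies in $O(\log n)$ $xy$-squares. Indeed, by symmetry we
  may assume that $z$ plays the role of $b$ or $c$. Then $xa'a$ and $abc$ form
  one of the $O(\log n)$ $xz$-paths of length two allowed by~\ref{A2}, after
  which~\ref{A1} leaves $O(1)$ choices for $b'$ and $c'$. If $x$ and $y$ are not
  $8$-linked, then some set of at most $K$ vertices meets all the $xy$-squares in
  $G[W]$, so there are only $O(\log n)$ of them. Such pairs therefore contribute
  $O(n^2\log n)$ to the sum. Every other pair contributes $O(\log^2 n)$
  by~\ref{A2}, and the claim follows.
\end{proof}

\begin{claim}\label{cl:most}
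  There is a $22$-linked set $U_1 \subseteq W$ with $|W \setminus U_1| \le
  \eta^2n/4$.
\end{claim}

\begin{proof}
  Take $\zeta$ from Claim~\ref{cl:dense} for $\eps = \eta^2/4$, and let $U_1$
  consist of the vertices of $W$ that are $8$-linked to at least $\zeta n$
  vertices of $W$. Then $|W \setminus U_1| \le \eta^2n/4$, as otherwise $X = W
  \setminus U_1$ and $Y = W$ would contradict that claim.

  Let $x, y \in U_1$ be distinct and let $|F| \le K-22$. Each of $x$ and $y$ is
  $8$-linked to at least $\zeta n/2$ vertices of $W \setminus (F \cup \{x,y\})$.
  By Claim~\ref{cl:dense} for $\eps = \zeta/2$, this set contains $x'$ and $y'$
  such that the pairs $xx'$, $x'y'$, and $y'y$ are all $8$-linked. Choose
  exchangers for these three pairs in turn, each with its interior avoiding $F$
  and the at most $14$ vertices in use outside its own pair. Apart from the
  interiors, their first states together cover $x, x', y'$ and their second
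  states cover $x', y', y$. So they form an $xy$-exchanger of order at most $22$
  with interior in $W \setminus F$.
\end{proof}

\begin{claim}\label{cl:boost}
  Let $k \in \{22, 22^2\}$, let $U \subseteq W$ be $\eta/2$-rich and $k$-linked,
  and let $x \ne y$ be attached to $U$. Then, for every set $F$ of at most
  $K-22k$ vertices, there are both an $xy$-exchanger and an $xy$-absorber of
  order at most $22k$ with interior in $W \setminus F$.
\end{claim}

\begin{proof}
  Pick distinct $s, t \in U \setminus (F \cup \{x,y\})$ that are attached to $U$.
  By applying Lemma~\ref{lem:connect} four times, we find $st$-paths $P$ and $Q$
  with no common inner vertex, all of whose vertices other than $x$ and $y$ lie
  in $U \setminus F$, as follows.
  \begin{itemize}
    \item For the exchanger, $P$ runs from $s$ to $x$ to $t$, and $Q$ runs from
      $s$ to $y$ to $t$. All four segments have length four.
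    \item For the absorber, $P$ runs from $s$ to $x$ to $y$ to $t$ in three
      segments of length four, and $Q$ has length $11$.
  \end{itemize}
  In either case, $P$ and $Q$ have the same number $r \in \{14, 21\}$ of inner
  vertices other than $x$ and $y$. Call these $a_1, \dotsc, a_r$ on $P$ and $b_1,
  \dotsc, b_r$ on $Q$. For each $i$ in turn, choose an $a_ib_i$-exchanger of
  order at most $k$ whose interior lies in $W$ and avoids $F$, both paths, and
  the earlier interiors. This is possible because, apart from $a_i$ and $b_i$, we
  have to avoid at most $(K-22k) + 4 + 20k \le K-k$ vertices.

  Let $\cP$ consist of $P$ and the states of these exchangers that cover the
  $b_i$. Let $\cQ$ consist of $Q$ and the states that cover the $a_i$. Both
  families cover $s$, $t$, all the $a_i$ and $b_i$, and all the interiors, while
  $x$ and $y$ are covered exactly as they are by $P$ and $Q$. So $(\cP,\cQ)$ is
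  the required exchanger or absorber, and its order is at most $4 + 21k \le 22k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:single}]
  The set $U_1$ from Claim~\ref{cl:most} is $\eta/2$-rich. Hence the set $U_2$ of
  vertices of $W$ attached to $U_1$ satisfies $|W \setminus U_2| < \sqrt n$, and
  it is $22^2$-linked by Claim~\ref{cl:boost}. As it misses so few vertices of
  $W$, it is $\eta/2$-rich and both $x$ and $y$ are attached to it. Now
  Claim~\ref{cl:boost} with $U = U_2$, $k = 22^2$, and $F = \varnothing$ gives
  the absorber.
\end{proof}

\section{Putting everything together: Proof of Theorem~\ref{thm:main}}
\label{sec:main}

It remains to set aside the absorbing path, cover the other vertices by few
paths, connect these through $R$, and absorb what is left of $R$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We may assume $\gamma < 1$. Let
  \[
    \eta := \gamma/90, \qquad \alpha := \eta^2/(24K^2), \qquad
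    \theta := \gamma\alpha^2/10, \qquad \rho := \theta^2/(8K),
  \]
  and take $C$ from Lemma~\ref{lem:inherit}. By that lemma, it suffices to find a
  loose Hamilton cycle in a thin $3$-graph $G$ with the following properties: $V$
  is $\eta$-rich, and there are disjoint $\eta$-reservoirs $W_1, W_2$ of size at
  most $0.35n$ and a $\theta$-reservoir $R$, disjoint from both, of size at most
  $2\alpha n$.

  Choose any set $S$ of $|R|+1$ vertices outside $R \cup W_1 \cup W_2$, and let
  $P_0$ be the path given by the Absorbing Lemma (Lemma~\ref{lem:absorb}). By
  Lemma~\ref{lem:rich}~\ref{rich-delete}, the set $V \setminus (V(P_0) \cup R
  \cup S)$ is $\eta/2$-rich, so Lemma~\ref{lem:cover} partitions it into paths
  $P_1, \dotsc, P_k$ with $k \le \rho n$. Pair the last vertex of each $P_i$ with
  the first vertex of $P_{i+1}$, with indices modulo $k+1$. This gives at most
  $\theta^2n/(4K)$ pairs, with no vertex in more than two of them. By
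  Lemma~\ref{lem:many} we can join all the pairs through $R$.

  The result is a loose cycle which contains $P_0$ and covers every vertex except
  those in $S \cup R'$, where $R'$ is the unused part of $R$. Both $n$ and the
  number of vertices of a loose cycle are even, so $|S \cup R'|$ is even.
  Replacing $P_0$ by a path with the same endpoints and vertex set $V(P_0) \cup S
  \cup R'$ yields a loose Hamilton cycle.
\end{proof}

\end{document}
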